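\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\newcommand{\gr}{\mathfrak g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Central limit theorem for contact interaction]{Central limit theorem for spatial stochastic epidemics and reaction networks with contact interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

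\begin{document}

\begin{abstract}
We consider a population of diffusing individuals in dimension two or three, with state-dependent diffusivities and a mean field drift. Two individuals can change each other's state only when they are within distance $\eps_N\to0$. We prove that the fluctuations of the empirical measure converge to the solution of a linear stochastic PDE. The result holds out of equilibrium, on every finite time interval, and for every contact range down to the diffusion-limited scale, at which an individual meets a bounded number of others per unit time. It covers the SIR epidemic and, more generally, every finite network of pair reactions, spontaneous transitions and births. For coagulation and fragmentation it establishes the fluctuation law conjectured by Ranjbar and Rezakhanlou, in the periodic setting with finitely many masses. The proof combines an a priori bound on all correlation functions with a quadratic correction of the fluctuation field.
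\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the fluctuations of a spatial SIR epidemic in which the disease is passed on by contact. Each of $N$ individuals has a position $X^i$ in the unit torus $\T^d$, $d\in\{2,3\}$, and a state $E^i\in\{S,I,R\}$. With $Z^i=(X^i,E^i)$, the motion is
\begin{equation}\label{motion}
dX^i_t=V_{\mu^N_t}(Z^i_t)\,dt+\sqrt{2a(E^i_t)}\,dB^i_t,\qquad
\mu^N_t=\frac1N\sum_i\delta_{Z^i_t},\qquad V_\mu(z)=\la\mu,V(z,\cdot)\ra .
\end{equation}
Infectious individuals recover at rate $\gamma_0$. A susceptible individual $i$ is infected at rate
\[
\frac{\beta_0}N\sum_{j}K_\eps(X^i_t-X^j_t)\mathbf 1_{\{E^j_t=I\}},\qquad K_\eps(x)=\eps^{-d}K(x/\eps),
\]
where $K$ is a probability density on the unit ball.

For fixed $\eps$ this is a mean field model. Hauray, Pardoux and Vuong proved its law of large numbers \cite{VHP} and its central limit theorem \cite{HPV}; see also \cite{BEP,Em}. In that regime everybody is exposed at every instant to a positive fraction of the population, and the limit is nonlocal. Transmission by contact, and the reaction--diffusion equations used to describe it, correspond to $\eps=\eps_N\to0$. The strength of a single encounter is then measured by
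\begin{equation}\label{theta}
\theta_N=\frac{|\log\eps_N|}{N}\quad(d=2),\qquad \theta_N=\frac1{N\eps_N}\quad(d=3).
\end{equation}
The case $\theta_N\to\theta>0$ is the diffusion-limited (Smoluchowski, or Boltzmann--Grad) regime. An individual is alone almost all the time, and each encounter transmits the disease with probability of order one.

We prove a central limit theorem whenever $\eps_N\to0$ and $\theta_N\to\theta\in[0,\infty)$. For instance, let $V=0$. The densities $f_S,f_I,f_R$ solve the diffusive Kermack--McKendrick system with an effective infection rate $\hat\beta_0$, and the fluctuations converge to the solution of
\begin{align*}
\partial_t\eta_S&=a(S)\Delta\eta_S+\nabla\cdot\big(\sqrt{2a(S)f_S}\,\dot W_S\big)-\mathsf j_1,
&\mathsf j_1&=\hat\beta_0(f_I\eta_S+f_S\eta_I)+\big(\hat\beta_0f_Sf_I\big)^{1/2}\dot W_1,\\
\partial_t\eta_I&=a(I)\Delta\eta_I+\nabla\cdot\big(\sqrt{2a(I)f_I}\,\dot W_I\big)+\mathsf j_1-\mathsf j_2,
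&\mathsf j_2&=\gamma_0\eta_I+(\gamma_0f_I)^{1/2}\,\dot W_2,\\
\partial_t\eta_R&=a(R)\Delta\eta_R+\nabla\cdot\big(\sqrt{2a(R)f_R}\,\dot W_R\big)+\mathsf j_2,
\end{align*}
where the $\dot W$ are independent space-time white noises. The proof does not use the SIR structure. Theorem \ref{main} is therefore stated for an arbitrary finite network of reactions.

Let us compare this with earlier results. In the diffusion-limited regime, laws of large numbers for coagulation and annihilation are due to Lang and Nguyen \cite{LN}, Sznitman \cite{Sz}, and Hammond and Rezakhanlou \cite{HR2,HR3}. The closest work on fluctuations is by Ranjbar and Rezakhanlou \cite{RR}. They proved a central limit theorem for coagulating and fragmenting planar Brownian particles in equilibrium, under detailed balance, and conjectured that the Ornstein--Uhlenbeck description persists out of equilibrium.

Out of equilibrium, fluctuations of reaction networks with a fixed kernel are treated in \cite{HIMS}. For a shrinking range, Dittrich \cite{Di} and Kotelenez \cite{Ko} consider one species with quadratic annihilation. Chen and Fan \cite{CF} consider annihilation through a membrane under the condition $\liminf N\eps_N^{2d}>0$. The theorems of \cite{Ko,CF} hold on a time interval limited by the data. The fluctuation theorems for moderate interaction \cite{Oe,Hu} concern interaction through the motion, with a slowly shrinking range. For hard spheres, analogous results are proved by other methods in \cite{BGSS,OA}. Our theorem needs no reversibility, no monotonicity, no smallness of the time or of the rates, and no closeness of the diffusivities. On the other hand, we work on the torus with scalar diffusivities, whereas \cite{HPV} allows matrix coefficients on $\R^d$.

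The Hilbertian method of \cite{HPV} requires bounds on several derivatives of the kernel. Here even the supremum of $K_\eps$ may be of order $N^3$, or exponential in $N$. We proceed in three steps.

First, we bound all correlation functions by $N^\kappa$, for any $\kappa>0$. The starting point is that a particle whose diffusivity is switched in an arbitrary way still satisfies a small ball estimate with an exponent larger than $d-2$. This fact is related to the anomalous exponent of \cite{KPV} and to the H\"older estimates behind the regularity theorems of \cite{CGV,FMT}.

Second, we add a quadratic corrector to the fluctuation field. Correctors built from the two-body problem come from \cite{HR2,HR3,RR}. Ours is \emph{centered}, like the modulated energy of \cite{Se}, and is cut off at the mesoscopic time $N^{-2/7}$. All errors are then of order $N^{-4/7}\ll N^{-1/2}$, provided the density fluctuates at the expected size on small scales. The same estimates prove this proviso, by a self-improving argument in the spirit of the local laws of random matrix theory \cite{EY}.

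Third, we identify the noise. Part of the limiting reaction noise is produced by the Brownian motions during encounters, and a second corrector computes this part.

\smallskip
\noindent{\bf Organisation of the paper.}
Section \ref{s2} describes the general model and states the results. Section \ref{s3} contains the a priori bounds, the decomposition of the fluctuations and the estimates on the errors. In Section \ref{s4} we identify the noise and prove Theorem \ref{main}.

\section{Preliminaries and main result}\label{s2}

\subsection{The model}
Let $\mathcal S$ be a finite set of states and $\Pi=\T^d\times\mathcal S$. We write $z=(x,e)\in\Pi$, $\ee=(e_1,e_2)\in\mathcal S^2$, $x_{ij}=x_i-x_j$, and $|x|$ for the distance to $0$ in $\T^d$. Individuals move according to \eqref{motion} and undergo two kinds of events.
\begin{itemize}
\item \emph{Contacts.} Each unordered pair $\{i,j\}$ changes its states from $\ee=(E^i,E^j)$ to $\ee'\ne\ee$ at rate $N^{-1}K_\eps(X^i-X^j)\beta(\ee,\ee')$.
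\item \emph{Births.} At rate $\gamma(e,\ee')\ge0$, an individual at $(x,e)$ takes the state $e_1'$, and a new individual in state $e'_2$ appears at $x+y$, where $y$ has density $K_\eps$.
\end{itemize}
Deaths and spontaneous transitions are encoded by an inert state $\partial$, which takes part in no event and exerts no drift. Thus recovery is the event $I\to(R,\partial)$, and coagulation is the contact $(m,n)\to(m+n,\partial)$. Nobody is ever removed. We put $\bar\gamma(e)=\sum_{\ee'}\gamma(e,\ee')$.

\smallskip
Assumption $\mathbf A_1$. The initial individuals are either $N$ independent points with a smooth probability density $f_0$ on $\Pi$, or a Poisson process of intensity $Nf_0$.

Assumption $\mathbf A_2$. The diffusivities $a(e)$ are positive and $V$ is smooth. The function $K$ is a bounded, even, measurable probability density supported in the unit ball. The matrix $\beta$ is a Markov generator on $\mathcal S^2$, invariant under the exchange of the two individuals.

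Assumption $\mathbf A_3$. We have $\eps_N\to0$ and $\theta_N\to\theta\in[0,\infty)$, with $\theta_N$ as in \eqref{theta}.

\subsection{Preliminaries on the two-body problem}
Let $A$ be the diagonal matrix on $\mathcal S^2$ with entries $a(e_1)+a(e_2)$. For $\theta\ge0$, consider the following equation for a matrix-valued function $\Theta=\Theta^\theta$, which is constant when $d=2$:
\begin{equation}\label{LS}
\Theta=I+\frac\theta{2\pi}A^{-1}\beta\Theta\quad(d=2),\qquad
\Theta(y)=I+\frac{\theta}{4\pi}A^{-1}\beta\int_{\R^3}\frac{K(y')\Theta(y')}{|y-y'|}dy'\quad(d=3).
\end{equation}
The effective rates are the matrix products
\[
\hat\beta=\beta\bar\Theta,\qquad\hat\gamma=\gamma\bar\Theta,\qquad\text{where }\bar\Theta=\int K\Theta^\theta .
\]

\begin{lemma}\label{scatt}
Equation \eqref{LS} has a unique bounded solution. It takes values in the stochastic matrices, is even, is invariant under the exchange of the two individuals, and is locally Lipschitz in $\theta$. The matrix $\hat\beta$ is a Markov generator.
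\end{lemma}

\begin{proof}
For $\theta=0$ we have $\Theta=I$ and $\hat\beta=\beta$. If $d=2$, then $\Theta$ is a resolvent of the generator $A^{-1}\beta$, and $\theta\hat\beta=2\pi A(\Theta-I)$. This gives all the claims.

If $d=3$, a bounded solution satisfies $A\Delta\Theta+\theta K\beta\Theta=0$ and tends to $I$ at infinity. Let $(Y_t,\ee_t)$ have generator $A\Delta+\theta K\beta$. Then $Y$ is a time-changed Brownian motion, so $|Y_t|\to\infty$ and $\ee_t$ is eventually constant. Martingale convergence gives $\Theta(y)(\ee,\ee')=\Pb_{y,\ee}(\ee_\infty=\ee')$. It also shows that the homogeneous equation has only the zero solution. The integral operator is compact on the continuous functions on the closed unit ball. The Fredholm alternative thus gives existence and smooth dependence on $\theta\geq0$, and the symmetries follow from uniqueness. Finally, $\theta\hat\beta=4\pi A\lim_{|y|\to\infty}|y|(\Theta(y)-I)$.
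\end{proof}

\subsection{Main results}
For $\phi$ on $\Pi$ write $\phi_e=\phi(\cdot,e)$ and $\phi_\ee=\phi_{e_1}+\phi_{e_2}$. For $p=1,2$ let
\[
\mathcal R_p(f,\phi)=\int_{\T^d}\Big[\sum_{e,\ee'}\hat\gamma(e,\ee')f_e\,(\phi_{\ee'}-\phi_e)^p+\frac12\sum_{\ee,\ee'}\hat\beta(\ee,\ee')f_{e_1}f_{e_2}\,(\phi_{\ee'}-\phi_\ee)^p\Big]dx .
\]
The limiting reaction--diffusion system is
\begin{equation}\label{PDE}
\tfrac d{dt}\la f_t,\phi\ra=\la f_t,a\Delta\phi+V_{f_t}\cdot\nabla\phi\ra+\mathcal R_1(f_t,\phi).
\end{equation}
We define $\A_t$ by requiring that $\la\xi,\A_t\phi\ra$ be the derivative of the right-hand side at $f_t$ in the direction $\xi$.

When $\eps_N$ decreases slowly, the centering has to take the finite range into account. Matrices on $\mathcal S^2$ act on the state variables of functions on $\Pi^2$. On such functions, $K_\eps$ stands for $K_\eps(x_{12})$ and $\Theta_N$ for $\Theta^{\theta_N}(x_{12}/\eps)$. Put
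\[
\Phi=\phi\oplus\phi:(z_1,z_2)\mapsto\phi(z_1)+\phi(z_2),\qquad
\C\Psi(x,e)=\sum_{\ee'}\gamma(e,\ee')\int K_\eps(y)\Psi\big((x,e_1'),(x+y,e_2')\big)dy .
\]
The equation at range $\eps$ is
\begin{equation}\label{PDEN}
\tfrac d{dt}\la f^N_t,\phi\ra=\la f^N_t,a\Delta\phi+V_{f^N_t}\cdot\nabla\phi+\C\Theta_N\Phi-\bar\gamma\phi\ra+\tfrac12\la f^N_t\otimes f^N_t,K_\eps\beta\Theta_N\Phi\ra .
\end{equation}
Both equations start from $f_0$. From now on $\mathbf A_1$--$\mathbf A_3$ are in force and $T>0$ is arbitrary.

\begin{proposition}\label{det}
Equation \eqref{PDE} has a unique global smooth solution, which is nonnegative. For large $N$, equation \eqref{PDEN} has a unique smooth solution on $[0,T]$, and for every $j$,
\[
\sup_{t\le T}\|f^N_t-f_t\|_{C^j}\le C_j\big(\eps_N^2+|\theta_N-\theta|\big).
\]
\end{proposition}

The next result is the key estimate. For $d=3$ it says that, up to a factor $N^\kappa$, the density fluctuates no more than that of independent points, on all scales down to the typical distance between individuals.

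\begin{proposition}\label{local}
For every $\kappa>0$, with probability tending to one,
\[
\big\|e^{r^2\Delta}(\mu^N_t-f^N_t)\big\|_\infty\le N^\kappa(Nr^3)^{-1/2}\qquad\text{for all }t\le T,\ r\in[N^{-1/3},1].
\]
\end{proposition}

Let $H^{-m}$ denote the usual Sobolev space on $\Pi$. Let $\eta_0$ be the centered Gaussian field with variance $\la f_0,\phi^2\ra-\la f_0,\phi\ra^2$, or $\la f_0,\phi^2\ra$ in the Poisson case.

\begin{theorem}\label{main}
The processes $\eta^N=\sqrt N(\mu^N-f^N)$ converge in law in $D([0,T],H^{-9})$ to the unique solution of
\begin{equation}\label{OU}
\eta_t=\eta_0+\int_0^t\A_s^*\eta_s\,ds+\W_t .
\end{equation}
Here $\W$ is a continuous centered Gaussian process, independent of $\eta_0$, with
\[
\E[\W_s(\phi)\W_t(\phi)]=\int_0^{s\wedge t}\mathcal Q_u(\phi)\,du,\qquad
\mathcal Q_u(\phi)=\la f_u,2a|\nabla\phi|^2\ra+\mathcal R_2(f_u,\phi).
\]
If $\eps_N^2+|\theta_N-\theta|=o(N^{-1/2})$, the same holds for $\sqrt N(\mu^N-f)$. This is the case in the diffusion-limited scalings $\eps_N=e^{-\theta N}$ $(d=2)$ and $\eps_N=1/(\theta N)$ $(d=3)$, for every $\theta>0$.
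\end{theorem}

\begin{remark}\upshape
For the SIR model put $\alpha=a(S)+a(I)$. Solving \eqref{LS}, with $K$ uniform on the unit ball when $d=3$, gives
\[
\hat\beta_0=\frac{\beta_0}{1+\theta\beta_0/(2\pi\alpha)}\quad(d=2),\qquad
\hat\beta_0=\frac{4\pi\alpha}\theta\Big(1-\frac{\tanh m}m\Big),\quad m^2=\frac{3\theta\beta_0}{4\pi\alpha}\quad(d=3).
\]
For coagulation and fragmentation, the rates of $(m,n)\to m+n$ and of $m+n\to(m,n)$ are multiplied by the same factor $\bar\Theta((m,n),(m,n))$, both in the drift and in the noise.
\end{remark}

\section{Estimates on the fluctuations}\label{s3}

We may assume that $\bar\gamma$ is constant. Indeed, we can add a state which has no contacts and exerts no drift, and let each individual produce children in that state at a suitable rate. The other components of $\mu^N$, $f^N$ and $f$ do not change.

Constants $C,c>0$ do not depend on $N$. An event is \emph{negligible} if its probability is $O(N^{-p})$ for every $p$. We write $X\prec X'$ if, for every $\kappa>0$, the event that $|X|>N^\kappa X'$ \emph{for some value of the parameters} is negligible. We write $X\preceq X'$ if the probability of this event merely tends to zero.

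We write $\mu$ for $\mu^N$. We set $\mu^{:k:}=N^{-k}\sum\delta_{(Z^{i_1},\dots,Z^{i_k})}$, the sum being over distinct individuals. When a measure on $\Pi$ is paired or convolved with a function of the positions alone, the states are summed over.

\subsection{Preliminary estimates}\label{s31}
Let $a_-=\min a$ and $a_+=\max a$. A process on $\T^d$ is called \emph{isotropic} if $dY=b_t\,dt+\sqrt{2\alpha_t}\,dB_t$, with adapted coefficients satisfying $|b_t|\le C_0$ and $a_-\le\alpha_t\le2a_+$. Here $C_0$ is any fixed constant.

\begin{lemma}\label{barrier}
There is $\delta\in(0,1)$ such that, with $\sigma=d-2+\delta$, there exists a smooth function $v\asymp(s+|y|^2)^{-\sigma/2}$ on $(0,T+2]\times\T^d$ satisfying
\[
\partial_sv-\alpha\Delta v-C_0|\nabla v|\ge-Cv\qquad\text{for all }\alpha\in[a_-,2a_+].
\]
Consequently, every isotropic process satisfies, for $h\le T$ and $r\le1$,
\begin{equation}\label{ball}
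\Pb(|Y_{s+h}-x|\le r\mid\F_s)\le Cr^\sigma\big(h+|Y_s-x|^2\big)^{-\sigma/2}.
\end{equation}
\end{lemma}

\begin{proof}
We first work on $\R^3$. Let $\mathsf p_u$ be the kernel of $e^{u\Delta}$, and put $c_0=a_-/2$, $w=s+|y|^2$ and $v_0=\int_{c_0s}^\infty\mathsf p_u\,du$. Then $v_0\asymp w^{-1/2}$, $|\nabla v_0|\le C/w$, and $(\partial_s-\alpha\Delta)v_0=(\alpha-c_0)\mathsf p_{c_0s}$. Set
\[
v=v_0^{1+\delta}+\sqrt\delta\,s\,w^{-(3+\delta)/2}.
\]
With constants independent of $\delta\in(0,1)$, we find
\[
w^{(3+\delta)/2}(\partial_s-\alpha\Delta)v\ge c\,w^{3/2}\mathsf p_{c_0s}-C\delta+\sqrt\delta\,(1-Cs/w).
\]
Where $s/w\le1/(2C)$, the right-hand side is at least $\sqrt\delta/2-C\delta$. Elsewhere $w^{3/2}\mathsf p_{c_0s}$ is bounded below by a positive constant. For a small $\delta$ we therefore have
\[
v\asymp w^{-\sigma/2},\qquad|\nabla v|\le Cw^{-(\sigma+1)/2},\qquad(\partial_s-\alpha\Delta)v\ge cw^{-(\sigma+2)/2}.
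\]
Integrating over the third coordinate gives a function on $\R^2$ with the same three properties. Young's inequality absorbs $C_0|\nabla v|$. On the torus we take $\chi v+1$, where $\chi$ is a cutoff equal to one near the origin. Finally, \eqref{ball} holds because $e^{-Cu}v(h+r^2-u,Y_{s+u}-x)$ is a supermartingale.
\end{proof}

Without the drift, global existence for \eqref{PDE} is known \cite{FMT}. Lemma \ref{barrier} gives a short proof which includes it.

\begin{proof}[Proof of Proposition \ref{det}]
A local smooth solution exists, and it is nonnegative because the effective rates are. Its mass is $e^{\bar\gamma t}$, so $V_f$ is bounded. Testing \eqref{PDE} at time $s$ against $v(t+r^2-s,\cdot-x)$ gives $\int_{B(x,r)}f_t\le Cr^\sigma$, since $f_0$ is bounded and $\sigma<d$. Hence $\|e^{u\Delta}f_t\|_\infty\le Cu^{\delta/2-1}$. Duhamel's formula yields
\[
\|f_t\|_\infty\le C+C\int_0^t(t-s)^{\delta/2-1}\|f_s\|_\infty\,ds .
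\]
So $f$ stays bounded, and it is smooth by parabolic regularity.

The reaction term of \eqref{PDEN} is the sum of a linear and a bilinear map, both bounded on each $C^j$ uniformly in $N$. Their kernels are even. When evaluated at $f_t$, this term thus differs from that of \eqref{PDE} by $O(\eps^2+|\theta_N-\theta|)$ in $C^j$. We conclude by Duhamel's formula and Gronwall's lemma, applied as long as $\|f^N-f\|_{C^j}\le1$.
\end{proof}

Let $\gr(r)=1/r$ if $d=3$, and $\gr(r)=1+|\log r|$ if $d=2$. By $\mathbf A_3$, $\gr(\eps)\le CN$. A function $\psi\ge0$ on $\T^d$ is \emph{admissible} if it is nonincreasing in $|x|$, $\|\psi\|_1\le C$ and $\psi\le C\eps^{-d}$.

\begin{lemma}\label{green}
If $Y$ is isotropic, $\psi$ is admissible and $S\le T$ is a stopping time, then
\[
\E\Big[\int_S^T\psi(Y_u)\,du\Bigm|\F_S\Big]\le C\gr(|Y_S|\vee\eps).
\]
\end{lemma}

\begin{proof}
With $c_1=C_0/a_-$, consider the radial function
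\[
\mathsf u(y)=\int_{|y|}^1r^{1-d}\int_0^r\psi(r')\,r'^{\,d-1}e^{c_1(r-r')}\,dr'\,dr .
\]
The inner integral is at most $C\min(1,(r/\eps)^d)$, so $0\le\mathsf u\le C\gr(|y|\vee\eps)$. Moreover $\Delta\mathsf u=-\psi-c_1|\nabla\mathsf u|$, whence $\alpha\Delta\mathsf u+C_0|\nabla\mathsf u|\le-a_-\psi$. Apply It\^o's formula to $\chi\mathsf u$. The terms due to the cutoff are bounded, and so is $\psi$ where $\chi\ne1$.
\end{proof}

Since $\bar\gamma$ is constant, the families of the initial individuals are independent Yule processes. Let $\Y$ be generated by the initial number of individuals, the genealogy, the birth times and the displacements at birth. It is independent of the Brownian motions and of the contact clocks. All families have size $\prec1$, and the population is at most $CN$ outside a negligible event. In this subsection we may therefore truncate the drift at a constant $C_0$.

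We \emph{extend} the path of each individual to the times before its birth, by following the extended path of its parent translated by the displacement at birth. Conditionally on $\Y$, each extended path is isotropic. The difference of two extended paths is constant until their lineages split, and isotropic afterwards. For every fixed $p$,
\begin{equation}\label{holder}
|X^i_t-X^i_s|\prec|t-s|^{1/2}+N^{-p}.
\end{equation}

\begin{lemma}\label{morrey}
Counting the extended paths of all individuals born before $T$, we have
\begin{equation}\label{mor}
\#\{i:|X^i_t-x|\le r\}\prec Nr^\sigma+1\qquad(t\le T,\ x\in\T^d,\ r>0).
\end{equation}
For every admissible $\psi$,
\begin{equation}\label{tag}
\max_i\int_0^T\frac1N\sum_{j\ne i}\psi(X^i_s-X^j_s)\mathbf 1_{\{i,j\text{ are born before }s\}}\,ds\prec1 .
\end{equation}
\end{lemma}

\begin{proof}
Condition on $\Y$. Paths from $k$ different families have independent starting points with bounded densities, and orthogonal martingale parts. The product of the $k$ supermartingales of Lemma \ref{barrier} is then a supermartingale. So the $k$ paths all lie in $B(x,r)$ at time $t$ with probability at most $(Cr^\sigma)^k$. For each $m$, the number of families whose $m$th member lies in this ball thus has factorial moments at most $(CNr^\sigma)^k$. Markov's inequality gives \eqref{mor} on any net of polynomial size, and \eqref{holder} extends it to all $t,x,r$.

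As $\sigma>d-2$ and $\gr(\eps)\le CN$, \eqref{mor} implies $N^{-1}\sum_j\gr(|X^i_t-X^j_t|\vee\eps)\prec1$. Stop the integral in \eqref{tag} when this sum exceeds $N^\kappa$. By Lemma \ref{green}, the conditional expectation of its increment after any stopping time is at most $CN^\kappa$. By iteration its $k$th moment is at most $k!(CN^\kappa)^k$, which proves \eqref{tag}.
\end{proof}

We now raise the exponent $\sigma$ to $d$. Let $r_*=N^{-1}$ if $d=3$, and $r_*=N^{-2}$ if $d=2$.

\begin{proposition}\label{corr}
For all $k\ge1$ and $\kappa>0$, uniformly in $t\le T$ and $y_1,\dots,y_k\in\T^d$,
\[
\E\,\mu_t^{:k:}\big(B(y_1,r_*)\times\dots\times B(y_k,r_*)\big)\le CN^\kappa r_*^{dk}.
\]
\end{proposition}

\begin{proof}
Fix $k_0$ and a small $\kappa$. Put $\lambda=N^{-\kappa\delta/(dk_0+2)}$ and
\[
m(t,r)=1+\max_{k\le k_0}\sup_y\,r^{-dk}\,\E\,\mu^{:k:}_t\Big(\prod_lB(y_l,r)\Big).
\]
Let $r_*^2N^{2\kappa}\le h\le N^{-2\kappa}$, so that $h^{1-d/2}/N\le N^{-\kappa}$. We claim that, if $s=t-h\ge0$,
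\begin{equation}\label{rec}
m(t,\lambda\sqrt h)\le(\log N)^C\,m(s,\sqrt h).
\end{equation}
Outside a negligible event, no extended path moves by more than $\frac14\sqrt h\log N$ during $[s,t]$. By covering, the expected number of $k$-tuples lying at time $s$ in given balls of radius $\sqrt h\log N$ is at most $\bar m\,(Nh^{d/2})^k$, where $\bar m=(\log N)^Cm(s,\sqrt h)$. We sort the $k$-tuples lying in $\prod_lB(y_l,\lambda\sqrt h)$ at time $t$ according to their ancestors at time $s$.

\emph{Step 1: one of the ancestors gives birth during $[s,t]$.} Let $k'\le k$ be the number of distinct ancestors. Given the ancestors, the expected number of such tuples of descendants is at most $Ch^{\max(1,k-k')}$. Each ancestor must lie within $\sqrt h\log N$ of a point determined by $y$ and by the displacements at birth. The births and displacements after $s$ are independent of $\F_s$. The contribution of these tuples is therefore at most
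\[
C\bar m\,(Nh^{d/2})^{k'}h^{\max(1,k-k')}\le C\bar m\,(Nh^{d/2})^kN^{-\kappa}\le C\bar m\,(N\lambda^dh^{d/2})^k .
\]

\emph{Step 2: none of them gives birth.} Condition on $\F_s\vee\Y$. We may suppose that \eqref{mor} holds at time $s$ with the factor $\lambda^{-1}$. Let $i$ belong to the tuple and put $R=\eps\vee\sqrt h$. Only those $j$ with $|X^i_s-X^j_s|\le R\log N$ can meet $i$. For each of them, Lemma \ref{green} at time $s+h/2$, together with \eqref{ball} and $\sigma>d-2$, gives
\[
\E\Big[\int_{s+h/2}^tK_\eps(X^i_u-X^j_u)\,du\Bigm|\F_s\vee\Y\Big]\le C\min\big(h\eps^{-d},\gr(\sqrt h)\big)\le ChR^{-d}\log N .
\]
So the conditional probability that $i$ has a contact with one of them during $[s+h/2,t]$ is at most
\[
\lambda^{-2}hR^{-d}(R^\sigma+1/N)\le\lambda^{-2}\big(h^{\delta/2}+h^{1-d/2}/N\big)\le2\lambda^{dk_0}.
\]
If no member of the tuple has a contact in this interval, then for each member
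\[
X^i_t=X^i_{s+h/2}+\sqrt{2a(E^i_{s+h/2})}\,\big(B^i_t-B^i_{s+h/2}\big)+O(h),
\]
and $h\le\lambda\sqrt h$. These independent Gaussian increments bring the tuple into the target with probability at most $C\lambda^{dk}$. The contribution is again at most $C\bar m(N\lambda^dh^{d/2})^k$, and \eqref{rec} follows.

If $t<h$, run the same argument from time $0$ and bound the probability in Step 2 by one. This gives $m(t,\lambda\sqrt h)\le(\log N)^C\lambda^{-dk_0}$.

Now start from the radius $r_*N^\kappa$ and apply \eqref{rec} repeatedly. After a bounded number of steps, either we reach the case $t<h$, or the radius $r$ exceeds $N^{-2\kappa}$. In the latter case we use the trivial bound $m\le Cr^{-dk_0}$. Hence $m(t,r_*)\le CN^{4dk_0\kappa}$, and $\kappa$ is arbitrary.
\end{proof}

Let $g_u(x)=u^{-d/2}e^{-c|x|^2/u}$, where $c$ may decrease from one occurrence to the next. Thus $K_\eps\le Cg_{\eps^2}$ and $g_u*g_{u'}\le Cg_{u+u'}$. We fix
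\[
\tau=N^{-2/7},\qquad G_\rho=\int_0^{\rho^2}g_{u+\eps^2}\,du\quad(N^{-1}\le\rho\le\sqrt\tau),\qquad D=\int_0^\tau u^{-1/2}g_{u+\eps^2}\,du .
\]
Then $\|G_\rho\|_1\le C\rho^2$, $G_\rho\le\min(CN,D)$, $\|D\|_1\le C\sqrt\tau$ and $D\le C(|x|+\eps)^{1-d}$. For an individual $i$ already born at time $s$, put
\[
n^i_s=1+\frac1N\sum_{j\ne i}\Big(K_\eps+\frac{D^2}N+\frac D{\sqrt\tau}\Big)(X^i_s-X^j_s).
\]
From now on, sums and time integrals involve only individuals already born.

\begin{lemma}\label{apriori}
For all $t\le T$, $x$, $r>0$, $\rho$ and $i$:
\begin{enumerate}
\item[(i)] $\mu_t(B(x,r))\prec r^d+1/N$ and $G_\rho*\mu_t\prec1$;
\item[(ii)] $\la\mu_t^{:2:},G_\rho(x_{12})\ra\prec\rho^2+1/N$;
\item[(iii)] $\int_0^Tn^i_s\,ds\prec1$ and $\big(N^{-1}\sum_{j\ne i}D(X^i_t-X^j_t)\big)^2\prec n^i_t$;
\item[(iv)] $\int_0^T\la\mu_s^{:3:},K_\eps(x_{12})G_\rho(x_{13})\ra ds\preceq\rho^2+1/N$ and $\int_0^T\la\mu_s^{:3:},D(x_{12})D(x_{13})\ra ds\preceq\tau$.
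\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound follows from Proposition \ref{corr} by moments and a net, as in Lemma \ref{morrey}. It gives $g_u*\mu_t\prec1+N^{-1}u^{-d/2}$, and integration in $u$ gives the second.

(ii) The number $S_r$ of pairs within distance $r$ satisfies $S_r\prec N^2r^d+1$. For $r\ge N^{-1/d}$ this follows from (i). For $r_*\le r\le N^{-1/d}$, expand $S_r^k$ into graphs without isolated vertices. By Proposition \ref{corr}, up to a global factor $N^\kappa$, a component with $m\ge2$ vertices contributes $N(CNr^d)^{m-1}\le CN^2r^d$ to the expectation. We conclude by Markov's inequality and a net. Smaller $r$ follow by monotonicity. Hence $\la\mu_t^{:2:},g_u\ra\prec1+N^{-2}u^{-d/2}$, and we integrate in $u$.

(iii) The functions $g_{\eps^2}$, $D^2/N$ and $D/\sqrt\tau$ are admissible, so \eqref{tag} gives the first bound. In the second, the individuals farther than $N^{-1/d}$ from $i$ contribute $\prec1$ by (i). There are $\prec1$ others, and for them we use the Cauchy--Schwarz inequality.

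(iv) Suppose that $d=3$, or that $\eps\ge r_*$. Then $\eps\ge cr_*$, so the supremum of $g_{u+\eps^2}$ over $B(x,Cr_*)$ is at most $Cg_{u+\eps^2}(x)$. By Proposition \ref{corr}, the two integrals have expectations at most $CN^\kappa\rho^2$ and $CN^\kappa\tau$. Markov's inequality, applied for dyadic $\rho$, concludes.

Suppose now that $d=2$ and $\eps<r_*$. Use Proposition \ref{corr} on a time grid of mesh $r_*^2$, together with \eqref{holder}. The probability that some individual ever has two neighbours within distance $r_*$ is then at most $CN^{3+\kappa}r_*^2\to0$. We discard this event. On $\{|x|>r_*\}$ we have $g_{u+\eps^2}\le Cg_{u+r_*^2}$, so (i) gives
\[
(G_\rho\mathbf 1_{|x|>r_*})*\mu\prec\rho^2+1/N,\qquad(D\mathbf 1_{|x|>r_*})*\mu\prec1/(Nr_*).
\]
The first of these bounds and (iii) control the first integral. In the second integral, the terms with both distances larger than $r_*$ are estimated in expectation, as above. The other terms contribute $\prec1/N$, by the second bound and by \eqref{tag} for the admissible function $r_*^{-1}D\mathbf 1_{|x|\le r_*}$.
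\end{proof}

\subsection{Decomposition of the fluctuations}
Let $\xi=\mu-f^N$ and $L_s=a\Delta+V_{f^N_s}\cdot\nabla$ for $s\le T+1$. Equation \eqref{PDEN} reads $\partial_sf^N=L_s^*f^N+q_s$, with $q$ bounded. Let $P_{s,t}$ be the transition operator of $L$, and $p^e_{s,t}(x,y)$ its kernel in the state $e$. The drift is smooth uniformly in $N$, so the parametrix construction \cite[Chapter 9]{Fr} gives
\begin{equation}\label{heat}
|\nabla^j_xp^e_{s,s+u}(x,y)|\le Cu^{-j/2}g_u(x-y),\qquad
|p^e_{s,s+u}(x,y)-\mathsf p_{a(e)u}(x-y)|\le C\sqrt u\,g_u(x-y),
\end{equation}
for $j\le4$. Here $\mathsf p$ is now the heat kernel of the torus.

To a test function $\phi$, with $\Phi=\phi\oplus\phi$, we associate the symmetric functions
\[
F=K_\eps\beta\Theta_N\Phi,\qquad H_s=\int_0^\tau P^{\otimes2}_{s,s+u}F\,du,\qquad\tilde F_s=P^{\otimes2}_{s,s+\tau}F,\qquad\Psi_s=\Phi+\frac{H_s}N .
\]
With $\mathcal D=\partial_s+L_s\otimes1+1\otimes L_s$, we have
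\begin{equation}\label{DH}
\mathcal DH=\tilde F-F .
\end{equation}
For fixed $N$, $H$ belongs to the parabolic Sobolev space $W^{1,2}_p$ for all $p<\infty$. Since the diffusions are nondegenerate, It\^o's formula applies to it \cite[Section 2.10]{Kr}.

For a set $J$ of at most two individuals, let $\mu^J$ be $\mu$ without their atoms, and put
\[
h^J(z)=\la\mu^J-f^N,H(z,\cdot)\ra .
\]
Let $\xi^{:2:}=\mu^{:2:}-\mu\otimes f^N-f^N\otimes\mu+f^N\otimes f^N$. The corrector is
\begin{equation}\label{U}
U_s(\phi)=\frac12\la\xi_s^{:2:},H_s\ra=\frac1{2N}\sum_ih^i(Z^i)-\frac12\la f^N,h^\emptyset\ra .
\end{equation}
The linearization of \eqref{PDEN} at $f^N_s$ is $\A^N_s=a\Delta+\B^N_s$, where
\[
\B^N_s\phi(z)=\big(V_{f^N_s}\cdot\nabla\phi+\C\Theta_N\Phi-\bar\gamma\phi\big)(z)+\la f^N_s,V(\cdot,z)\cdot\nabla\phi+F(z,\cdot)\ra .
\]
Finally, let $\Gamma(\Psi)=\beta\Psi^2-2\Psi\beta\Psi$. This equals $\sum_{\ee'}\beta(\ee,\ee')(\Psi(\ee')-\Psi(\ee))^2$.

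\begin{lemma}\label{decomp}
We have
\begin{equation}\label{dec}
d\big[\la\xi_s,\phi\ra+U_s(\phi)\big]=\big[\la\xi_s,\A^N_s\phi\ra+\mathcal E_s(\phi)\big]ds+dM_s(\phi),
\end{equation}
where
\begin{equation}\label{err}
\begin{aligned}
\mathcal E(\phi)={}&\tfrac12\la\xi^{:2:},\tilde F\ra+\la\xi,V_\xi\cdot\nabla\phi\ra\\
&+\tfrac12\la\mu^{:2:},K_\eps\beta(\Psi-\Theta_N\Phi)\ra+\la\mu,\C(\Psi-\Theta_N\Phi)\ra\\
&+\frac1N\sum_i\big[V_\xi\cdot\nabla h^i+\C(h^i\oplus h^i)-\bar\gamma h^i\big](Z^i)-\la q,h^\emptyset\ra\\
&+\frac1{2N^2}\sum_{i\ne j}\big[K_\eps\beta(h^{ij}\oplus h^{ij})\big](Z^i,Z^j),
\end{aligned}
\end{equation}
and $M(\phi)$ is a local martingale with
\begin{equation}\label{bracket}
\begin{aligned}
N\frac{d\la M(\phi)\ra_s}{ds}={}&\frac1N\sum_i\Big\{2a|\nabla(\phi+h^i)|^2+\C\Big[\big(\Psi+h^i\oplus h^i-(\phi+h^i)(Z^i)\big)^2\Big]\Big\}(Z^i)\\
&+\frac1{2N^2}\sum_{i\ne j}\big[K_\eps\Gamma(\Psi+h^{ij}\oplus h^{ij})\big](Z^i,Z^j).
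\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Up to terms not involving $Z^i$, the quantity $\la\xi,\phi\ra+U$ equals $N^{-1}(\phi+h^i)(Z^i)$. Up to terms involving neither $Z^i$ nor $Z^j$, it equals $N^{-1}(\Psi+h^{ij}\oplus h^{ij})(Z^i,Z^j)$. A birth from $i$ replaces the first expression by $N^{-1}(\Psi+h^i\oplus h^i)$, evaluated at the parent and the child. This gives \eqref{bracket} and the drift due to the jumps.

By \eqref{DH}, the remaining drift of $U$ is
\[
\tfrac12\la\xi^{:2:},\tilde F-F\ra+N^{-1}\textstyle\sum_iV_\xi\cdot\nabla h^i(Z^i)-\la q,h^\emptyset\ra .
\]
Add the drift of $\la\mu,\phi\ra$, subtract \eqref{PDEN}, and use $\la\mu^{:2:}-f^N\otimes f^N-\xi^{:2:},F\ra=2\la\xi\otimes f^N,F\ra$.
\end{proof}

\subsection{Main estimates}
Let $\bar r=N^{-1/3}$ and $\ell(r)=N^{-1/2}r^{-3/2}+N^{-1}r^{-3}$. Put
\[
\Lambda_t=1+\sup_{\bar r\le r\le1}N^{1/2}r^{3/2}\|e^{r^2\Delta}\xi_t\|_\infty,\qquad\Lambda^*_t=\sup_{s\le t}\Lambda_s .
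\]
Taking $r=\bar r$ shows that $\mu(B(x,\bar r))\le C\Lambda\bar r^d$. Hence $\|e^{r^2\Delta}\xi\|_\infty\le C\Lambda\ell(r)$ also for $r<\bar r$. Taylor's formula
\[
\phi=e^{r^2\Delta}(\phi-r^2\Delta\phi)+\int_0^{r^2}u\,e^{u\Delta}\Delta^2\phi\,du
\]
then gives, for $0<r\le C$,
\begin{equation}\label{dual}
|\la\xi,\phi\ra|\le C\Lambda\,\ell(r)\max_{j\le4}r^j\|\nabla^j\phi\|_1 .
\end{equation}
In particular $\|V_\xi\|_{C^4}\le C\Lambda N^{-1/2}$. By \eqref{heat} we also get
\begin{equation}\label{Pxi}
\|P^*_{s,s+u}(\mu_s^J-f^N_s)\|_\infty\le C\Lambda_s\,\ell(\sqrt u),
\end{equation}
since the removed atoms contribute at most $CN^{-1}u^{-d/2}$.

We call $\phi$ a \emph{bump} of width $r\in[\bar r,C]$ at $x_0$ if $|\nabla^j\phi|\le Cr^{-j}g_{r^2}(\cdot-x_0)$ for $j\le5$. Its \emph{weight} is $\omega(x)=(r+|x-x_0|)^{-d}$. Note that $g_u(\cdot-x_0)\le C\omega$ for all $u\ge r^2$.

\begin{lemma}\label{point}
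For all times, all bumps, and all $J$, $\rho$ and $z=(x,e)$:
\begin{enumerate}
\item[(a)] $|\Psi-\Theta_N\Phi|\le CN^{-6/7}r^{-1}(\omega(x_1)+\omega(x_2))$ on $\{|x_{12}|\le\eps\}$;
\item[(b)] $|h^J(z)|\le C\Lambda\big(N^{-4/7}+(N\rho)^{-1}\big)\omega(x)+Cr^{-d}\big(\rho^2+G_\rho*\mu^J(x)\big)$;
\item[(c)] $h^J(z)\prec\omega(x)$ and $|\nabla h^J(z)|\prec\omega(x)\big(\sqrt\tau+D*\mu^J(x)\big)$;
\item[(d)] $|\la\xi^{:2:},\tilde F\ra|\le C\Lambda^2N^{-4/7}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar\phi=g_{r^2}(\cdot-x_0)$. Then $|F(y_1,y_2)|\le CK_\eps(y_{12})(\bar\phi(y_1)+\bar\phi(y_2))$.

(a) Considering separately $|x-y|\le r$ and $|x-y|>r$, we get
\[
|\phi(y,e)-\phi(x,e)|\le Cr^{-1}|x-y|\,(\omega(x)+\bar\phi(y)).
\]
In the integral defining $H(z_1,z_2)$, first replace $\Phi(y_1,y_2)$ by $\Phi(x_1,x_2)$, and then replace the kernels $p^e$ by heat kernels. We have $\|g_u*K_\eps\|_\infty\le C(u+\eps^2)^{-d/2}$ and $g_u*\bar\phi\le C\omega$. By \eqref{heat}, the error is at most
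\[
Cr^{-1}(\omega(x_1)+\omega(x_2))\int_0^\tau\sqrt u\,(u+\eps^2)^{-d/2}du,
\]
and the last integral is $O(\log N)$.

What remains is the matrix $\int_0^\tau e^{uA\Delta}(K_\eps\beta\Theta_N)(x_{12})\,du$, applied to $\Phi(x_1,x_2)$. For $d=3$ this matrix equals $A^{-1}(4\pi|\cdot|)^{-1}*(K_\eps\beta\Theta_N)+O(\tau^{-1/2})$. For $d=2$ and $|x_{12}|\le\eps$ it equals $(2\pi)^{-1}|\log\eps|A^{-1}\beta\Theta_N+O(\log N)$. By \eqref{theta} and \eqref{LS}, both expressions are $N(\Theta_N-I)+O(N^{1/7})$.

(b) Omitting the state variables, we have
\begin{equation}\label{hform}
h^J(z)=\int_0^\tau du\iint p_{s,s+u}(x,y_1)F(y_1,y_2)\,P^*_{s,s+u}(\mu^J-f^N)(y_2)\,dy_1dy_2 .
\end{equation}
For $u\le\rho^2$ we use $|F|\le Cr^{-d}K_\eps$, which gives the second term of (b). For $u\ge\rho^2$ we use \eqref{Pxi} and the bounds
\[
\iint g_u(x-y_1)|F|\le C\omega(x),\qquad\int_{\rho^2}^\tau\ell(\sqrt u)\,du\le C\big(N^{-1/2}\tau^{1/4}+(N\rho)^{-1}\big).
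\]

(c) Let $\nu=\mu^J+|f^N|$. By \eqref{hform}, \eqref{heat} and Lemma \ref{apriori}(i), it suffices to prove that
\[
\iint g_u(x-y_1)K_\eps(y_{12})\big(\bar\phi(y_1)+\bar\phi(y_2)\big)\,g_u*\nu(y_2)\,dy_1dy_2\prec\omega(x)\big(1+g_{u+\eps^2}*\mu^J(x)\big).
\]
If $u+\eps^2\le\bar r^2$, then $\bar\phi(y_1)+\bar\phi(y_2)\le C\omega(x)(1+|x-y_1|/r)^d$ on the support of $K_\eps$. The polynomial factor is absorbed by $g_u$, and the bound follows.

Now let $u+\eps^2>\bar r^2$. In the term with $\bar\phi(y_1)$ we integrate over $y_2$ first and use $g_{u+\eps^2}*\nu\prec1$. The other term is at most $C\int g_{u+\eps^2}(x-y_2)\bar\phi(y_2)\,g_u*\nu(y_2)\,dy_2$. The first two factors are Gaussians of width at least $\bar r$, and $g_u*\nu$ gives mass $\prec\bar r^d$ to every ball of radius $\bar r$. So this term is $\prec g_{u+\eps^2+r^2}(x-x_0)\le C\omega(x)$.

(d) We have $\|F\|_1\le C$ and $\ell(\sqrt\tau)\le2N^{-2/7}$. Thus \eqref{Pxi} gives the bound for $\la\xi\otimes\xi,\tilde F\ra$. The diagonal term $N^{-2}\sum_i|\tilde F(Z^i,Z^i)|$ is at most $CN^{-1}\tau^{-d/2}\|g_\tau*\mu\|_\infty\le C\Lambda N^{-4/7}$.
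\end{proof}

Let $t\le T$ and $r\in[\bar r,2]$. We call $(\phi_s)_{s\le t}$ a \emph{family of final width} $r$ if $\phi_s$ and $r_s^2\partial_s\phi_s$ are bumps of width $r_s$ at a common point $x_0$, with $r_s\ge r$ and $r_s^2\asymp r^2+t-s$. A fixed function with $\|\phi\|_{C^5}\le1$ is a family of final width $1$.

\begin{proposition}\label{mainest}
For all $t$, all $r$ and all such families,
\[
|U_0(\phi_0)|+|U_t(\phi_t)|+\int_0^t\big(|U_s(\partial_s\phi_s)|+|\mathcal E_s(\phi_s)|\big)ds\preceq\frac{N^{-4/7}}{r^{3/2}}\Big(\Lambda^*_t+\int_0^t\Lambda_s^2ds\Big)+\frac1{Nr^3}.
\]
On $[0,t]$, the bracket and the jumps of $\int dM_s(\phi_s)$ are $\prec1/(Nr^3)$.
\end{proposition}

\begin{proof}
Let $\omega_s$ be the weight of $\phi_s$. By \eqref{holder}, $\omega_s(X^i_s)\prec\omega_t(X^i_t)$ for $s\le t$. Lemma \ref{apriori}(i) and (iii) therefore give, for $p=1,2$,
\begin{equation}\label{weights}
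\la\mu_s+K_\eps*\mu_s+1,\omega_s^p\ra\prec r^{-d(p-1)},\qquad
\frac1N\sum_i\int_0^tn^i_s\,\omega_s(X^i_s)^p\,ds\prec r^{-d(p-1)}.
\end{equation}
We use Lemma \ref{point}(b) with $\rho=rN^{-1/3}$. With this choice,
\[
N^{-4/7}+(N\rho)^{-1}+r^{-d}\rho^2\le CN^{-4/7}r^{-3/2}.
\]
Then \eqref{U}, \eqref{weights} and Lemma \ref{apriori}(ii) give
\[
|U_s(\phi_s)|+r_s^2|U_s(\partial_s\phi_s)|\prec\Lambda_sN^{-4/7}r^{-3/2}+1/(Nr^3).
\]
Since $\int_0^tr_s^{-2}ds\le C\log N$, this bounds the terms containing $U$.

We now go through the four lines of \eqref{err}.
\begin{enumerate}
\item The first term is bounded by Lemma \ref{point}(d). By \eqref{dual}, the second is at most $C\Lambda_s^2N^{-1}r_s^{-5/2}\le C\Lambda_s^2N^{-2/3}r^{-3/2}$.
\item By Lemma \ref{point}(a) and \eqref{weights}, the time integral of the second line is $\prec N^{-6/7}r^{-1}$.
\item Lemma \ref{point}(c) gives $|\nabla h^i(Z^i)|\prec\sqrt\tau\,n^i_s\omega_s(X^i)$. So the term with $V_\xi$ has integral $\prec\Lambda^*_tN^{-1/2}\sqrt\tau$. The other terms are estimated exactly like $U$, using $K_\eps*G_\rho\le CG_\rho$.
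\item We apply Lemma \ref{point}(b). Its first term is handled by \eqref{weights}, and its second by Lemma \ref{apriori}(iii) and (iv).
\end{enumerate}

By Lemma \ref{point}(a) and (c), the jumps described in the proof of Lemma \ref{decomp} are $\prec r^{-d}/N$. Using also Lemma \ref{apriori}(iii), the right-hand side of \eqref{bracket} is
\[
\prec r_s^{-2}\la\mu_s+K_\eps*\mu_s,\omega_s^2\ra+N^{-1}\textstyle\sum_in^i_s\,\omega_s(X^i_s)^2 .
\]
By \eqref{weights}, its time integral is $\prec r^{-d}$.
\end{proof}

We shall use Bernstein's inequality \cite[Appendix B]{SW}. A local martingale $\mathsf M$ started at $0$, with jumps bounded by $b$, satisfies
\begin{equation}\label{bern}
\Pb\Big(\sup_{s\le t}|\mathsf M_s|\ge x,\ \la\mathsf M\ra_t\le w\Big)\le2\exp\Big(-\frac{x^2}{2(w+bx)}\Big).
\end{equation}
Our bounds on jumps rely only on Lemma \ref{apriori}(i) for the configuration just before the jump. They become deterministic if we stop when that estimate fails with the factor $N^\kappa$. This stopping changes the process only on a negligible event.

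\subsection{Proof of Proposition \ref{local}}
We have to show that $\Lambda^*_T\preceq1$. Let $e\in\mathcal S$, and let $t^*\le C$ and $x_0$ belong to grids of mesh $N^{-10}$. Put
\[
r_s^2=a(e)(t^*-s),\qquad\phi_s(x,e')=\mathbf 1_{\{e'=e\}}\,\mathsf p_{r_s^2}(x-x_0).
\]
For every $t\le T$ with $r_t\in[\bar r,2]$, this is a family of final width $r_t$. Since $\partial_s\phi_s+a\Delta\phi_s=0$, Lemma \ref{decomp} gives
\begin{align*}
\la\xi_t,\phi_t\ra={}&\la\xi_0,\phi_0\ra+\int_0^tdM_s(\phi_s)+\int_0^t\la\xi_s,\B^N_s\phi_s\ra ds\\
&+U_0(\phi_0)-U_t(\phi_t)+\int_0^t\big(U_s(\partial_s\phi_s)+\mathcal E_s(\phi_s)\big)ds .
\end{align*}
Recall that $(Nr^3)^{-1}\le(Nr^3)^{-1/2}$ for $r\ge\bar r$. The initial term is $\prec(Nr_t^3)^{-1/2}$ by the classical Bernstein inequality. The martingale satisfies the same bound, by \eqref{bern} applied on each time interval on which $r_t$ varies by a factor of two. Both bounds hold simultaneously over the grids.

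The operator $\B^N_s$ is bounded from $W^{j+1,1}$ to $W^{j,1}$, uniformly in $N$. So \eqref{dual} gives
\[
|\la\xi_s,\B^N_s\phi_s\ra|\le C\Lambda_s\ell(r_s)/r_s\le C\Lambda_s(Nr_t^3)^{-1/2}(t-s)^{-1/2}.
\]
The remaining terms are bounded by Proposition \ref{mainest}. Every test function in the definition of $\Lambda_t$ is within $CN^{-5}$, in the supremum norm, of one of the functions $\phi_t$. Hence, with probability tending to one, for all $t\le T$,
\[
\Lambda_t\le N^\kappa+N^{\kappa-1/14}\Big(\Lambda^*_t+\int_0^t\Lambda_s^2ds\Big)+C\int_0^t\frac{\Lambda_s}{\sqrt{t-s}}\,ds .
\]
Take $\kappa<1/28$. We apply the singular Gronwall lemma and absorb the term in $\Lambda^*_t$, which is finite. This gives
\[
\Lambda^*_t\le CN^\kappa\Big(1+N^{-1/14}\int_0^t\Lambda_s^2ds\Big).
\]
As long as the continuous function $\int_0^t\Lambda_s^2ds$ is at most $N^{1/14}$, it is therefore at most $CN^{2\kappa}$. For large $N$ it never reaches $N^{1/14}$, and $\Lambda^*_T\le2CN^\kappa$. \qed

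\medskip
We insert this bound in Proposition \ref{mainest} with $r=1$. Since $H^8\subset C^5$, we obtain
\begin{equation}\label{BG}
\sup_{t\le T}\Big\|\eta^N_t-\eta^N_0-\int_0^t(\A^N_s)^*\eta^N_s\,ds-\sqrt NM_t\Big\|_{H^{-8}}\preceq N^{-1/14}.
\end{equation}

\section{Characterization of the limit}\label{s4}

In view of \eqref{BG}, it remains to find the limit of the martingale and to pass to the limit in a linear equation.

\subsection{Convergence of $(\sqrt NM)_{N\ge1}$}

\begin{proposition}\label{noise}
With probability tending to one, simultaneously for any given collection of $N^C$ functions with $\|\phi\|_{C^5}\le1$,
\[
\sup_{t\le T}\Big|N\la M(\phi)\ra_t-\int_0^t\mathcal Q_s(\phi)\,ds\Big|\le C\big(N^{-1/8}+\eps+|\theta_N-\theta|\big).
\]
\end{proposition}

\begin{proof}
We write $X\simeq X'$ if $\sup_{t\le T}|\int_0^t(X_s-X'_s)ds|\preceq\sqrt\tau=N^{-1/7}$. Let $F'$, $\tilde F'$, $H'$ and $\Psi'=\Phi^2+H'/N$ be defined like $F$, $\tilde F$, $H$ and $\Psi$, with $\Phi^2$ in place of $\Phi$. By \eqref{heat},
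\[
|H|+|H'|\le CG_{\sqrt\tau}(x_{12}),\qquad|\nabla H|+|\nabla H'|\le CD(x_{12}),\qquad|\Psi|\le C .
\]
For $r=1$ the proof of Lemma \ref{point}(a) uses only that $\Phi$ is bounded and Lipschitz. Hence, on $\{|x_{12}|\le\eps\}$,
\begin{equation}\label{LS2}
\Psi=\Theta_N\Phi+O(N^{-6/7}),\qquad\Psi'=\Theta_N(\Phi^2)+O(N^{-6/7}).
\end{equation}
By Lemma \ref{apriori}(iii), $\la\mu^{:2:},D+N^{-6/7}K_\eps\ra\simeq0$.

\emph{Step 1: reduction to pairs.} We may delete $h^i$ and $h^{ij}$ from the jump terms of \eqref{bracket}. Indeed they are $\prec1$, and by the proof of Proposition \ref{mainest} their absolute values contribute $\preceq N^{-4/7}$ to the corresponding time integrals. Next,
\[
\nabla h^i(Z^i)=N^{-1}\textstyle\sum_{j\ne i}\nabla_1H(Z^i,Z^j)+O(\sqrt\tau).
\]
When we expand $|\nabla(\phi+h^i)|^2$, the cross terms are $\simeq0$ by Lemma \ref{apriori}(iii) and (iv). Therefore
\begin{equation}\label{step1}
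N\frac{d\la M(\phi)\ra}{ds}\simeq\la\mu,2a|\nabla\phi|^2+\C\Psi^2-2\phi\,\C\Psi+\bar\gamma\phi^2\ra+\tfrac12\la\mu^{:2:},\Xi\ra,
\end{equation}
where
\[
\Xi=\Xi_0+K_\eps\Gamma(\Psi),\qquad\Xi_0=\frac2N\big(a(e_1)|\nabla_1H|^2+a(e_2)|\nabla_2H|^2\big).
\]

\emph{Step 2: a second corrector.} Let $\Upsilon=N(\Psi^2-\Psi')=2\Phi H+H^2/N-H'$. Then $|\Upsilon|\le CG_{\sqrt\tau}$ and $|\nabla\Upsilon|\le CD$. From \eqref{DH} and \eqref{LS2} we get
\begin{align*}
\mathcal D\Upsilon&=\Xi_0+2\Psi(\tilde F-F)-(\tilde F'-F')+O(D),\\
N^{-1}K_\eps\beta\Upsilon&=K_\eps\big(\Gamma(\Psi)+2\Psi\beta\Psi-\beta\Psi'\big)=K_\eps\Gamma(\Psi)+2\Psi F-F'+O(N^{-6/7}K_\eps).
\end{align*}
The singular terms $F$ and $F'$ cancel in the sum.

Apply It\^o's formula to $W=\frac12\la\mu^{:2:},\Upsilon\ra$. Its drift is
\[
\tfrac12\la\mu^{:2:},(\mathcal D+N^{-1}K_\eps\beta)\Upsilon\ra+\la\mu,\C(\Psi^2-\Psi')\ra,
\]
plus a remainder. The second term here comes from the pair formed by a parent and its newborn child. The remainder comes from $V_\xi$ and from the effect of each jump on the other pairs. It is at most
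\[
C\|V_\xi\|_\infty\la\mu^{:2:},D\ra+C\la\mu^{:2:},G_{\sqrt\tau}\ra+C\la\mu^{:3:},K_\eps(x_{12})G_{\sqrt\tau}(x_{13})\ra\simeq0 .
\]
By Lemma \ref{apriori}(ii), $W\prec\tau$. By (i), the jumps of $W$ are $\prec1/N$, and by (iii) their total integrated rate is $\prec N$. The continuous martingale part has bracket $\prec1/N$, again by (iii). So the martingale part of $W$ is $\prec N^{-1/2}$, by \eqref{bern}. This is the only estimate that requires a union bound over $\phi$. We conclude that
\begin{equation}\label{step2}
\tfrac12\la\mu^{:2:},\Xi\ra+\la\mu,\C\Psi^2\ra\simeq\tfrac12\la\mu^{:2:},\tilde F'-2\Psi\tilde F\ra+\la\mu,\C\Psi'\ra .
\end{equation}

\emph{Step 3: passage to the limit.} Since $\Phi$ is Lipschitz and $|\tilde F|\le C\tau^{-3/2}$,
\[
\Psi\tilde F=P^{\otimes2}_{s,s+\tau}(\Phi F)+O\big(\sqrt\tau\,g_{\tau+\eps^2}+N^{-1}\tau^{-3/2}G_{\sqrt\tau}\big).
\]
By \eqref{Pxi}, Proposition \ref{local} and the smoothness of $f^N$, we have $\|P^*_{s,s+\tau}\mu_s-f^N_s\|_\infty\preceq\tau$. Restoring the diagonal in $\mu^{:2:}$ costs $\prec N^{-1}\tau^{-3/2}$. Hence
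\[
\la\mu^{:2:},\tilde F'-2\Psi\tilde F\ra\simeq\la f^N\otimes f^N,F'-2\Phi F\ra .
\]
Combining this with \eqref{step1}, \eqref{step2}, \eqref{LS2} and \eqref{dual}, we get
\[
N\frac{d\la M(\phi)\ra}{ds}\simeq\la f^N,2a|\nabla\phi|^2+\C\Theta_N(\Phi^2)-2\phi\,\C\Theta_N\Phi+\bar\gamma\phi^2\ra+\tfrac12\la f^N\otimes f^N,F'-2\Phi F\ra .
\]
The rows of $\hat\gamma$ sum to $\bar\gamma$, and those of $\hat\beta$ sum to zero. By Lemma \ref{scatt} and Proposition \ref{det}, the right-hand side is thus $\mathcal Q_s(\phi)+O(\eps+|\theta_N-\theta|)$.
\end{proof}

\begin{proposition}\label{mart}
The pair $(\eta^N_0,\sqrt NM)$ converges in law in $H^{-8}\times D([0,T],H^{-8})$ to $(\eta_0,\W)$, whose components are independent.
\end{proposition}

\begin{proof}
The convergence of $\eta^N_0$ is the central limit theorem in a Hilbert space.

For finitely many test functions we use the martingale central limit theorem \cite[Theorem 7.1.4]{EK}. It gives convergence to a continuous Gaussian martingale, provided the jumps are bounded by constants tending to zero and the brackets converge in probability to a continuous deterministic limit. After the stopping described below \eqref{bern}, the first condition holds by Proposition \ref{mainest}. The second holds by Proposition \ref{noise} and polarization. Both conditions persist under changes of probability with uniformly bounded $\F_0$-measurable densities. So the convergence is joint with that of $\eta^N_0$, and the limits are independent.

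Let $(\varphi_{n,e})$, $n\in\mathbb Z^d$, $e\in\mathcal S$, be the real Fourier basis. With probability tending to one,
\[
N\la M(\varphi_{n,e})\ra_T\le C(1+|n|)^{11}\qquad\text{for all }n,e .
\]
For $|n|\le N$ this follows from Proposition \ref{noise}. For $|n|>N$ it follows from Proposition \ref{mainest}, since then $N^\kappa\le|n|$. The series $\sum_n(1+|n|)^{11-16}$ converges. By Lenglart's inequality, the projection of $\sqrt NM$ on the modes $|n|>n_0$ tends to zero in probability in $L^\infty([0,T],H^{-8})$, as $N\to\infty$ and then $n_0\to\infty$. This completes the proof.
\end{proof}

\subsection{Convergence of $(\eta^N)_{N\ge1}$}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\zeta^N_t=\int_0^t(\A^N_s)^*\eta^N_s\,ds$ and $\mathcal Z^N=\eta^N-\zeta^N$. By \eqref{BG} and Proposition \ref{mart}, $\mathcal Z^N$ converges in law in $D([0,T],H^{-8})$ to the continuous process $\mathcal Z=\eta_0+\W$. By Skorokhod's representation we may assume that the convergence is almost sure and uniform in time. In mild form,
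\begin{equation}\label{mild}
\zeta^N_t=\int_0^te^{(t-s)a\Delta}\Big(a\Delta\mathcal Z^N_s+(\B^N_s)^*(\zeta^N_s+\mathcal Z^N_s)\Big)ds .
\end{equation}
The operator $e^{ua\Delta}$ maps $H^{-10}$ to $H^{-9}$ with norm at most $Cu^{-1/2}$. By Lemma \ref{scatt} and Proposition \ref{det}, $(\B^N_s)^*$ converges to $\A_s^*-a\Delta$ in the norm of operators from $H^{-9}$ to $H^{-10}$, uniformly in $s$.

Picard iteration and the singular Gronwall lemma show that the limiting form of \eqref{mild} has a unique solution $\zeta\in C([0,T],H^{-9})$, and that $\zeta^N\to\zeta$ uniformly. Thus $\eta^N\to\zeta+\mathcal Z$, which is the unique solution of \eqref{OU} in this space. The last assertion of the theorem follows from Proposition \ref{det}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGSS} T. Bodineau, I. Gallagher, L. Saint-Raymond, S. Simonella, Statistical dynamics of a hard sphere gas: fluctuating Boltzmann equation and large deviations, \emph{Ann. of Math.} 198 (2023).
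\bibitem{BEP} S. Bowong, A. Emakoua, E. Pardoux, A spatial stochastic epidemic model: law of large numbers and central limit theorem, arXiv:2007.06636.
\bibitem{CGV} M. C. Caputo, T. Goudon, A. Vasseur, Solutions of the 4-species quadratic reaction-diffusion system are bounded and $C^\infty$-smooth, in any space dimension, \emph{Anal. PDE} 12 (2019).
\bibitem{CF} Z.-Q. Chen, W.-T. Fan, Fluctuation limit for interacting diffusions with partial annihilations through membranes, arXiv:1410.5905.
\bibitem{Di} P. Dittrich, A stochastic particle system: fluctuations around a nonlinear reaction-diffusion equation, \emph{Stochastic Process. Appl.} 30 (1988).
\bibitem{Em} A. Emakoua, A SIR stochastic epidemic model in continuous space: law of large numbers and central limit theorem, arXiv:2301.02343.
\bibitem{EY} L. Erd\H os, H.-T. Yau, \emph{A Dynamical Approach to Random Matrix Theory}, AMS, 2017.
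\bibitem{EK} S. Ethier, T. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{FMT} K. Fellner, J. Morgan, B. Q. Tang, Global classical solutions to quadratic systems with mass control in arbitrary dimensions, arXiv:1808.01315.
\bibitem{Fr} A. Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.
\bibitem{HR2} A. Hammond, F. Rezakhanlou, Kinetic limit for a system of coagulating planar Brownian particles, \emph{J. Stat. Phys.} 124 (2006).
\bibitem{HR3} A. Hammond, F. Rezakhanlou, The kinetic limit of a system of coagulating Brownian particles, \emph{Arch. Ration. Mech. Anal.} 185 (2007).
\bibitem{HPV} M. Hauray, E. Pardoux, Y. V. Vuong, Central limit theorem for a spatial stochastic epidemic model with mean field interaction, arXiv preprint, December 2022.
\bibitem{HIMS} M. Heldman, S. Isaacson, J. Ma, K. Spiliopoulos, Fluctuation analysis for particle-based stochastic reaction-diffusion models, arXiv:2206.10819.
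\bibitem{Hu} F. Huber, Gaussian fluctuations of the moderately interacting Shigesada--Kawasaki--Teramoto particle system around the mollified mean-field limit, arXiv:2611.08601.
\bibitem{KPV} S. Kamin, L. A. Peletier, J. L. V\'azquez, On the Barenblatt equation of elasto-plastic filtration, \emph{Indiana Univ. Math. J.} 40 (1991).
\bibitem{Ko} P. Kotelenez, Fluctuations in a nonlinear reaction-diffusion model, \emph{Ann. Appl. Probab.} 2 (1992).
\bibitem{Kr} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.
\bibitem{LN} R. Lang, X. X. Nguyen, Smoluchowski's theory of coagulation in colloids holds rigorously in the Boltzmann--Grad limit, \emph{Z. Wahrsch. Verw. Gebiete} 54 (1980).
\bibitem{Oe} K. Oelschl\"ager, A fluctuation theorem for moderately interacting diffusion processes, \emph{Probab. Theory Related Fields} 74 (1987).
\bibitem{OA} OpenAI, Hard-sphere fluctuations on the regular Boltzmann lifespan, preprint, 2026, github.com/openai/math.
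\bibitem{RR} M. Ranjbar, F. Rezakhanlou, Equilibrium fluctuations for a model of coagulating-fragmenting planar Brownian particles, \emph{Comm. Math. Phys.} 296 (2010).
\bibitem{Se} S. Serfaty, Mean field limit for Coulomb-type flows, \emph{Duke Math. J.} 169 (2020).
\bibitem{SW} G. Shorack, J. Wellner, \emph{Empirical Processes with Applications to Statistics}, Wiley, 1986.
\bibitem{Sz} A.-S. Sznitman, Propagation of chaos for a system of annihilating Brownian spheres, \emph{Comm. Pure Appl. Math.} 40 (1987).
\bibitem{VHP} Y. V. Vuong, M. Hauray, E. Pardoux, Conditional propagation of chaos in a spatial stochastic epidemic model with common noise, arXiv:2111.02733.
\end{thebibliography}

\end{document}
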